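# Tensor scaling to arbitrary marginals: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bürgisser, Franks, Garg, Oliveira, Walter and Wigderson proved that a tensor can be scaled to within $\varepsilon$ of any attainable marginals in randomized time polynomial in the input size and $1/\varepsilon$. We give a short proof of this theorem, including singular targets and bit complexity, from linear algebra and the Schwartz–Zippel lemma.

The starting point is that a highest weight vector already yields a good potential function when its weight is only close to the target. Such a vector exists in polynomial degree, as a lowest eigenvector of an explicit sum of squares. Summing over permutations then gives an integer matrix, which bounds the potential from below. The proof needs no Ness–Mumford theorem, degree bounds for invariants, or Schur–Weyl duality. The algorithm performs elementary row operations in exact arithmetic.

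## 1 Introduction and summary of results

### 1.1 Moment polytopes

Here are three questions from different fields.

1. **Matrix scaling.** Which row and column sums can a nonnegative matrix be given by rescaling its rows and columns?
2. **Horn's problem.** What do the spectra of two Hermitian matrices say about the spectrum of their sum?
3. **Quantum marginals.** Which local states can several parties reach by acting separately on a shared quantum state?

In each case a group acts on a vector space, and the attainable values form, after closure, a convex polytope called a *moment polytope*. These polytopes can have exponentially many facets. Scaling algorithms avoid listing the facets and search the group for an element that reaches a given point. This paper gives a simpler explanation of why the search is fast.

### 1.2 Our setting

Let $V=\mathbb C^{n_0}\otimes\mathbb C^{n_1}\otimes\dots\otimes\mathbb C^{n_d}$ and $n=n_1+\dots+n_d$. We identify a tuple $A=(A^{(1)},\dots,A^{(d)})$ of $n_i\times n_i$ matrices with a block-diagonal $n\times n$ matrix. *Throughout, all $n\times n$ matrices have this block form, and the two indices of an entry $(j,l)$ lie in the same block.* Vectors in $\mathbb R^n$ are divided into blocks in the same way. Put
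$$A\cdot X=(I\otimes A^{(1)}\otimes\dots\otimes A^{(d)})X\qquad(X\in V).$$
The invertible tuples form the group $G=\mathrm{GL}(n_1)\times\dots\times\mathrm{GL}(n_d)$.

The $i$-th *marginal* $\rho_Y^{(i)}$ of $Y\in V$ is the partial trace of $YY^\dagger$ over all factors except $\mathbb C^{n_i}$. For $Y\neq0$, let
$$\mu(Y)=(\rho_Y^{(1)},\dots,\rho_Y^{(d)})/\|Y\|^2 .$$
Let $P_+\subset\mathbb R^n$ consist of the vectors whose blocks are nonincreasing probability vectors. Write $\operatorname{spec}$ for eigenvalues listed in nonincreasing order within each block. The moment polytope of $X$ is
$$\Delta(X)=\{\operatorname{spec}\mu(Y): 0\ne Y\in\overline{G\cdot X}\}\subseteq P_+,$$
where the closure is Euclidean. We will not use its convexity.

**Definition 1.1 ($\varepsilon$-close).** The marginals of $Y$ are *$\varepsilon$-close* to $p\in P_+$ if $\|\operatorname{spec}\rho_Y^{(i)}-p^{(i)}\|_1\le\varepsilon$ for all $i\in[d]$.

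**Problem 1.2 (Tensor scaling).** For $p\in\Delta(X)$ and $\varepsilon>0$, compute $g\in G$ such that the marginals of $g\cdot X$ are $\varepsilon$-close to $p$.

### 1.3 Prior work

The analysis of matrix scaling by a potential function [LSW00] was extended to operator scaling in [Gur04, GGOW16] and to tensors with uniform targets in [BGO+18]. Franks [Fra18] treated arbitrary targets for $d=2$, using triangular scalings after a random change of basis.

Problem 1.2 was solved in general by Bürgisser, Franks, Garg, Oliveira, Walter and Wigderson [BFG+18]. Their potential is a highest weight vector whose weight corresponds exactly to $p$. They obtain it from the Ness–Mumford theorem [NM84], bound its degree by the shifting trick and Derksen's theorem [Der01], and bound its values by Schur–Weyl duality. Targets with zero entries need a separate reduction, and the irrational updates need a rounding analysis.

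The same authors later developed gradient methods for general representations [BFG+19]. There, too, the random start is analyzed through polynomials of exponential degree. Franks and Walter [FW20] gave an analytic proof of the asymptotic duality between norm minimization and highest weight vectors. Recently, Doğan, Sakabe and Walter [DSW26] gave algorithms for minimizing permutation-symmetric convex functions over $\Delta(X)$. The distance to a non-uniform target is not such a function.

### 1.4 Summary of results

We give a new proof of the main theorem of [BFG+18].

**Theorem 1.3 ([BFG+18, Theorem 1.7]).** *Let $X\in V$ have Gaussian integer entries and let $p\in P_+$ be rational, with all real parts, imaginary parts, numerators and denominators of bit size at most $b$. Let $N=2n_0n_1\cdots n_d\,b+2nb$, and let $\varepsilon>0$.*

*There is a randomized algorithm with running time $\operatorname{poly}(N,1/\varepsilon)$ that either reports $p\notin\Delta(X)$ or returns $g\in G$ such that the marginals of $g\cdot X$ are $\varepsilon$-close to $p$. If $p\in\Delta(X)$, it returns such a $g$ with probability at least $1/2$.*

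A returned scaling is always correct, so $t$ independent runs reduce the probability of a false report to $2^{-t}$. Since $\Delta(0)$ is empty, we assume $X\ne0$. We may also assume that $1/\varepsilon$ is a positive integer.

### 1.5 Simple example: matrix scaling

Let $B$ be a nonnegative integer matrix. Suppose that some probability distribution on the support of $B$ has the vector $p$ of row and column sums. Draw $k$ cells from this distribution independently, and let $\lambda$ count how often each row and each column is hit. Then $\mathbb E\|\lambda/k-p\|_2^2\le2/k$, so some sample achieves this bound. This is Maurey's empirical method [Pis81].

Now multiply the rows and columns by positive numbers $t_j$, obtaining $B'$. The sampled entries of $B$ are at least $1$, so
$$\Bigl(\text{sum of all entries of }B'\Bigr)^k\ \ge\ \text{product of the $k$ sampled entries of }B'\ \ge\ \prod_j t_j^{\lambda_j}.$$
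Thus the usual potential for matrix scaling is bounded below when its target is $q=\lambda/k$. For polynomially large $k$, the point $q$ is so close to $p$ that a step making real progress towards $p$ also decreases this potential. We carry this argument over to tensors.

### 1.6 Techniques and proof overview

Let $e_{jl}$ denote the matrix unit with a $1$ in position $(j,l)$.

> **Algorithm 1.**
>
> **Input:** $X$, $p$ and $\varepsilon$ as in Theorem 1.3.
>
> **Output:** A scaling $g\in G$, or the report $p\notin\Delta(X)$.
>
> 1. Put $r=6n^2/\varepsilon$, $\eta=1/r$ and $k=nr^2$. Let $M$ be the least power of two with $M\ge2(dk+n)$. Draw the entries of $A^{(1)},\dots,A^{(d)}$ independently and uniformly from $\{1,\dots,M\}$. If $\det A=0$, go to step 3.
> 2. Put $g=A$ and $T=r^2\lceil\log_2(k^d\|A\cdot X\|^2)\rceil$. Repeat $T$ times:
>    - Compute $D=\mu(g\cdot X)-\operatorname{diag}(p)$. Look for indices $j\ge l$ and a fourth root of unity $\omega$ with $\operatorname{Re}(\omega D_{lj})<-3\eta$.
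>    - If they exist, replace $g$ by $(I+\eta\omega e_{jl})g$.
>    - Otherwise, multiply $g^{(1)}$ by a rational $c>0$ with $\bigl|c^2\|g\cdot X\|^2-1\bigr|\le\eta$, return $g$, and halt.
> 3. Report $p\notin\Delta(X)$.

**Theorem 1.4 (Correctness).** *Every $g$ returned by Algorithm 1 lies in $G$ and satisfies*
$$\|\rho^{(i)}_{g\cdot X}-\operatorname{diag}(p^{(i)})\|_{\rm op}\le\varepsilon/n\qquad(i\in[d]).\tag{1}$$
*If $p\in\Delta(X)$, the algorithm returns some $g$ with probability at least $1/2$.*

By Weyl's inequality, corresponding eigenvalues of two Hermitian matrices differ by at most the operator norm of their difference. So (1) implies that the marginals are $\varepsilon$-close to $p$. It also bounds their distance from $\operatorname{diag}(p^{(i)})$ by $\varepsilon$ in trace norm.

During the algorithm, $g=LA$ with $L$ lower triangular. For a suitable $q\in P_+$ near $p$, we track the potential
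$$f(L)=\ln\|LA\cdot X\|^2-\sum_{j=1}^n q_j\ln|L_{jj}|^2 .\tag{2}$$
The algorithm does not need to know $q$. The analysis has the customary three steps.

1. **Upper bound.** The initial value $f(I)=\ln\|A\cdot X\|^2$ is polynomially bounded.
2. **Progress per step.** If $\|q-p\|_2\le\eta$, every update decreases $f$ by more than $\eta^2$.
3. **Lower bound.** If $p\in\Delta(X)$, there is such a $q$ for which, with probability at least $1/2$, we have $f\ge-d\ln k$ everywhere.

The lower bound is the main step. The sampling of Section 1.5 becomes a variance computation in $V^{\otimes k}$ (Proposition 2.1). The observation that the sampled entries are at least $1$ becomes an integrality statement (Proposition 2.2).

### 1.7 Additional discussion

**Borrowed ideas.** The random start and the triangular updates come from [Fra18, BFG+18]. The form of the potential (2), and the plan of bounding it through highest weight vectors and integrality, come from [BFG+18]. Small descent steps are used in [BFG+19], and Algorithm 1 is a coordinatewise variant.

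That highest weights in tensor powers approximate spectra is due to Keyl and Werner [KW01], and Christandl and Mitchison [CM06] applied this to marginals. The estimate in Proposition 2.1 can also be deduced from a theorem of O'Donnell and Wright [OW16, Theorem 1.1]. That route uses a related second moment, together with Schur–Weyl duality and the RSK correspondence. Viewing highest weight vectors as ground states is common in physics; see, for example, [MT17]. Formula (7) below is classical [Key06, OW16]. The summation that follows it is a form of polarization, related to Cayley's $\Omega$-process, which is used in [BGO+18].

**What is simpler.** Our contribution is to run the scaling analysis with an approximate weight of low degree, and to prove the two facts it needs directly. The degree $k$ becomes a parameter that we choose, so no degree bound is required. We never construct a spanning set of highest weight vectors or decompose a representation. The algorithm inverts neither a marginal nor an entry of $p$, so singular targets are not a special case. Its updates involve no rounding.

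**Parameters.** Each entry of $A$ uses $O(\log(2n/\varepsilon))$ random bits. In [BFG+18] the number is $O(dm^2\log(\ell dm))$, independently of $\varepsilon$, where $m=\max_{i\ge1}n_i$ and $\ell$ is the common denominator of $p$. We chose the update rule for ease of analysis and have not optimized $T$. Section 4.1 shows that the same lower bound also handles the alternating updates of [BFG+18]. We make no progress on the question, raised there, of a running time polynomial in $\log(1/\varepsilon)$.

### 1.8 Roadmap of the paper

Section 2 proves the lower bound on the potential. Section 3 completes the proofs of Theorems 1.4 and 1.3. Section 4 contains two extensions that these theorems do not need.

## 2 Highest weight vectors

We first fix notation. We then find a highest weight vector near the target and use it to bound the potential.

### 2.1 Definitions

Inner products are linear in the second argument. For $j,l$ in block $i$, write $e_{jl}Y$ for the result of applying $e_{jl}$ to the factor $\mathbb C^{n_i}$ of $Y$ and the identity to the other factors. For a unit vector $Y$,
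$$(I+te_{jl})\cdot Y=Y+te_{jl}Y,\qquad\langle Y,e_{jl}Y\rangle=\mu(Y)_{lj},\qquad\|e_{jl}Y\|^2=\mu(Y)_{ll}.\tag{3}$$

The group $G$ acts on $V^{\otimes k}$ by acting on every copy of $V$. The adjoint of the action of $g$ is the action of $g^\dagger$. Let $E_{jl}$ be the sum, over the $k$ copies, of $e_{jl}$ acting on that copy. Then $\exp(te_{jl})\in G$ acts as $\exp(tE_{jl})$, so every $G$-stable subspace is stable under $E_{jl}$. These operators inherit from the matrix units the relations
$$E_{jl}^\dagger=E_{lj},\qquad[E_{jl},E_{uv}]=\delta_{lu}E_{jv}-\delta_{vj}E_{ul}.\tag{4}$$
The operator $E_{jj}$ is diagonal in the standard basis and counts the occurrences of the index $j$.

A nonzero $w\in V^{\otimes k}$ has *weight* $\lambda$ if $E_{jj}w=\lambda_jw$ for all $j$. Each block of $\lambda$ then consists of nonnegative integers with sum $k$. We call $w$ a *highest weight vector* if, in addition, $E_{jl}w=0$ for all $j<l$. In that case (4) gives $\|E_{lj}w\|^2=(\lambda_j-\lambda_l)\|w\|^2$ for $j<l$, and hence $\lambda/k\in P_+$.

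The matrices $\exp(te_{jl})$ with $j\le l$ and $t\in\mathbb C$ generate the upper triangular subgroup of $G$. So a highest weight vector satisfies
$$U\cdot w=\chi_\lambda(U)\,w\quad\text{for upper triangular }U\in G,\qquad\text{where }\chi_\lambda(U)=\prod_jU_{jj}^{\lambda_j}.\tag{5}$$
We define $\chi_\lambda$ on lower triangular matrices by the same product.

### 2.2 A highest weight near the target

**Proposition 2.1 (Approximate weights).** *Let $p\in\Delta(X)$ and $k\ge1$. The space $W=\operatorname{span}\{(g\cdot X)^{\otimes k}:g\in G\}$ contains a highest weight vector whose weight satisfies $\|\lambda/k-p\|_2^2\le n/k$.*

*Proof.* Since $G$ contains the scalars and the unitary tuples, there is a unit vector $Y\in\overline{G\cdot X}$ with $\mu(Y)=\operatorname{diag}(p)$. The space $W$ is closed, so it contains $Y^{\otimes k}$. It is $G$-stable, so it is preserved by the Hermitian operator
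$$H=\sum_{j,l}(E_{jl}-kp_j\delta_{jl})^\dagger(E_{jl}-kp_j\delta_{jl}).$$
Let $h$ be the least eigenvalue of $H$ on $W$, and let $W_0\subseteq W$ be its eigenspace.

*The eigenvalue is small.* Fix $j,l$ and put $F=e_{jl}-p_j\delta_{jl}$. By (3), $FY$ is the component of $e_{jl}Y$ orthogonal to $Y$, so $\|FY\|^2\le p_l$. The vector $(E_{jl}-kp_j\delta_{jl})Y^{\otimes k}$ is the sum of the $k$ mutually orthogonal vectors $Y\otimes\dots\otimes FY\otimes\dots\otimes Y$. Therefore
$$h\le\langle Y^{\otimes k},HY^{\otimes k}\rangle\le k\sum_{j,l}p_l=kn.\tag{6}$$

*The eigenspace contains a highest weight vector.* Expand
$$H=C-2k\sum_jp_jE_{jj}+k^2\|p\|_2^2,\qquad C=\sum_{j,l}E_{lj}E_{jl}.$$
The Casimir operator $C$ commutes with every $E_{uv}$. Indeed, by (4),
$$[C,E_{uv}]=\sum_jE_{uj}E_{jv}-\sum_lE_{lv}E_{ul}+\sum_lE_{lv}E_{ul}-\sum_jE_{uj}E_{jv}=0.$$
It follows that $[H,E_{uv}]=-2k(p_u-p_v)E_{uv}$. Thus, for $w\in W_0$,
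$$HE_{uv}w=\bigl(h-2k(p_u-p_v)\bigr)E_{uv}w.$$
If $u\le v$, then $p_u\ge p_v$. By minimality of $h$, either $E_{uv}w=0$ or $p_u=p_v$, and in both cases $E_{uv}w\in W_0$.

In particular, the commuting Hermitian operators $E_{jj}$ preserve $W_0$, so they have a joint eigenvector in it. Choose one, $w$, of unit norm and with lexicographically largest weight $\lambda$. For $u<v$, a nonzero $E_{uv}w$ would lie in $W_0$, and by (4) its weight would be $\lambda$ with entry $u$ raised by one and entry $v$ lowered by one. That weight is lexicographically larger. So $E_{uv}w=0$, and $w$ is a highest weight vector.

Keeping only the terms of $H$ with $j=l$ and using (6), we obtain
$$\|\lambda-kp\|_2^2\le\langle w,Hw\rangle=h\le kn.\qquad\square$$

### 2.3 Integrality

The vector $w$ just found need not have rational entries. This is no obstacle, because the sum of $ww^\dagger$ over suitable permutations is an integer matrix.

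**Proposition 2.2 (Integer vectors).** *Let $w\in V^{\otimes k}$ be a highest weight vector of weight $\lambda$. Let $z\in V^{\otimes k}$ have Gaussian integer entries and satisfy $\langle w,z\rangle\ne0$. Then, for every lower triangular $L\in G$,*
$$\|L\cdot z\|^2\ge|\chi_\lambda(L)|^2/(k!)^d.$$

*Proof.* Normalize $w$ so that $\|w\|=1$, and consider the polynomial $\varphi(g)=\langle w,g\cdot w\rangle$ in the entries of $g$.

*The polynomial $\varphi$ has integer coefficients.* For a dense set of $g\in G$, Gaussian elimination gives $g=L_0U$, where $U$ is upper triangular and $L_0$ is lower triangular with unit diagonal. Let $m_a$ denote the leading principal $a\times a$ minor. Then $m_a(g^{(i)})$ is the product of the first $a$ diagonal entries of $U^{(i)}$. By (5),
$$\varphi(g)=\langle L_0^\dagger\cdot w,\,U\cdot w\rangle=\chi_\lambda(U)=\prod_{i=1}^d\prod_{a=1}^{n_i}m_a(g^{(i)})^{\lambda^{(i)}_a-\lambda^{(i)}_{a+1}},\tag{7}$$
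where $\lambda^{(i)}_{n_i+1}=0$. The exponents are nonnegative integers, so the right side is a polynomial with integer coefficients. By density it equals $\varphi$.

*An integer matrix.* Regard vectors in $V^{\otimes k}$ as matrices. The columns are indexed by $[n_0]^k$. The rows are indexed by arrays $\alpha=(\alpha_{is})_{i\in[d],s\in[k]}$, where $\alpha_{is}$ is an index in block $i$. Then $g$ acts by left multiplication with the matrix of monomials
$$g_{\alpha\beta}=\prod_{i,s}g_{\alpha_{is},\beta_{is}},\qquad\text{and so}\qquad\varphi(g)=\sum_{\alpha,\beta}(ww^\dagger)_{\beta\alpha}\,g_{\alpha\beta}.$$

The group $\Gamma=(S_k)^d$ acts on arrays by permuting the positions $s$ separately for each $i$. Two pairs $(\alpha,\beta)$ give the same monomial exactly when they lie in the same $\Gamma$-orbit. In particular, each $\pi\in\Gamma$, viewed as a permutation matrix, commutes with the action of $G$. Define
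$$S=\sum_{\pi\in\Gamma}(\pi w)(\pi w)^\dagger .$$
The entry $S_{\beta\alpha}=\sum_\pi(ww^\dagger)_{\pi\beta,\pi\alpha}$ equals the coefficient of the monomial $g_{\alpha\beta}$ in $\varphi$, multiplied by the order of the stabilizer of $(\alpha,\beta)$. Hence $S$ has integer entries.

*The bound.* The number
$$\sigma=\sum_{\pi\in\Gamma}\|(\pi w)^\dagger z\|_F^2=\operatorname{tr}(z^\dagger Sz)$$
is real and is a Gaussian integer. It is positive, because $\operatorname{tr}(w^\dagger z)=\langle w,z\rangle\ne0$. So $\sigma\ge1$.

Each $\pi w$ is a unit vector satisfying (5). Taking $U=L^\dagger$ there gives $(\pi w)^\dagger(L\cdot z)=\chi_\lambda(L)\,(\pi w)^\dagger z$. Since the Frobenius norm is submultiplicative,
$$|\chi_\lambda(L)|^2\le|\chi_\lambda(L)|^2\sigma=\sum_{\pi\in\Gamma}\|(\pi w)^\dagger(L\cdot z)\|_F^2\le(k!)^d\,\|L\cdot z\|^2.\qquad\square$$

### 2.4 Random starting points

We use the Schwartz–Zippel lemma [Sch80]: a nonzero complex polynomial of total degree at most $\delta$ vanishes with probability at most $\delta/M$ when its variables are drawn independently and uniformly from $\{1,\dots,M\}$.

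**Corollary 2.3 (Lower bound).** *Let $X$ have Gaussian integer entries, let $p\in\Delta(X)$ and $k\ge1$, and let $M\ge2(dk+n)$. Draw $A$ as in Algorithm 1. There is $q\in P_+$ with $\|q-p\|_2^2\le n/k$ such that, with probability at least $1/2$, the matrix $A$ is invertible and the potential (2) satisfies*
$$f(L)\ge-d\ln k\quad\text{for all lower triangular }L\in G.$$

*Proof.* Take $w$ and $\lambda$ from Proposition 2.1 and put $q=\lambda/k$. Since $0\ne w\in W$, the vector $w$ is not orthogonal to all the vectors $(g\cdot X)^{\otimes k}$. So
$$A\mapsto\det(A)\,\langle w,(A\cdot X)^{\otimes k}\rangle$$
is a nonzero polynomial of degree $n+dk$. It is nonzero at the random point $A$ with probability at least $1/2$. In that event, Proposition 2.2 applies to $z=(A\cdot X)^{\otimes k}$. Since $k!\le k^k$, it gives
$$\|LA\cdot X\|^{2k}\ge k^{-dk}|\chi_\lambda(L)|^2.$$
Take logarithms and divide by $k$. $\square$

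## 3 Analysis of Algorithm 1

### 3.1 Scaling step

The update matrix $I+\eta\omega e_{jl}$ is lower triangular, and it is invertible because $\eta\le1/6$. So throughout step 2 we have $g=LA$ with $L\in G$ lower triangular.

**Proposition 3.1 (Progress per step).** *If $q\in P_+$ and $\|q-p\|_2\le\eta$, every update $L\leftarrow(I+\eta\omega e_{jl})L$ made by Algorithm 1 decreases $f(L)$ by more than $\eta^2$.*

*Proof.* Write $\mu=\mu(g\cdot X)$. By (3), the first term of (2) changes by
$$\ln\bigl(1+2\eta\operatorname{Re}(\omega\mu_{lj})+\eta^2\mu_{ll}\bigr)\le2\eta\operatorname{Re}(\omega\mu_{lj})+\eta^2.$$

If $j>l$, the diagonal of $L$ does not change, and $\mu_{lj}=D_{lj}$.

If $j=l$, then $\omega=\pm1$, because $D_{jj}$ is real. Using $\ln(1+x)\ge x-x^2$ for $|x|\le1/2$, the second term of (2) changes by
$$-2q_j\ln(1+\eta\omega)\le-2\eta\omega q_j+2\eta^2\le-2\eta\omega p_j+4\eta^2.$$

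In both cases the total change is at most $2\eta\operatorname{Re}(\omega D_{lj})+5\eta^2<-\eta^2$. $\square$

### 3.2 Proof of Theorem 1.4

Suppose that the algorithm returns $g$. Then $g\in G$, as noted above. In the last iteration, every entry of the Hermitian matrix $D$ has real and imaginary parts of absolute value at most $3\eta$, so $\|D\|_{\rm op}\le5n\eta$. After the multiplication by $c$, each marginal is the corresponding block of $\mu(g\cdot X)$ times a number in $[1-\eta,1+\eta]$. The left side of (1) is therefore at most
$$5n\eta+\eta\le6n\eta=\varepsilon/n.$$

Now let $p\in\Delta(X)$. As $k=n/\eta^2$, Corollary 2.3 provides $q$ with $\|q-p\|_2\le\eta$. Assume the event of that corollary, which has probability at least $1/2$. If the algorithm made all $T$ updates, Proposition 3.1 and the choice of $T$ would give
$$f(L)<\ln\|A\cdot X\|^2-T\eta^2\le-d\ln k.$$
This contradicts Corollary 2.3. So the algorithm returns a scaling. $\square$

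### 3.3 Bit complexity and proof of Theorem 1.3

By Theorem 1.4 and the paragraph following it, only the running time remains to be bounded. The numbers $d$, $n$, $b$ and $\dim V$ are at most $N$. The numbers $r$, $k$ and $M$ are polynomial in $n/\varepsilon$. From $\|A\cdot X\|^2\le(nM)^{2d}\,2^{2b+1}\dim V$ we get
$$T=O\bigl(n^4\varepsilon^{-2}\,(b+\log n_0+d\log(2n/\varepsilon))\bigr).$$

Each update multiplies $g$ by $(rI+\omega e_{jl})/r$. After $t$ updates, $r^tg$ therefore has Gaussian integer entries of modulus at most $M(r+1)^t$. So $g$ can be stored exactly with $\operatorname{poly}(N,1/\varepsilon)$ bits.

We compute $g\cdot X$ by applying the $d$ blocks in turn. Its marginals are sums of products of its entries and their conjugates. Thus $D$ is computed and tested exactly in polynomial time. Finally, $\|g\cdot X\|^2$ is a positive rational of polynomial bit size, so binary search finds $c$ in polynomial time. This proves Theorem 1.3. $\square$

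## 4 Extensions

### 4.1 Alternating scaling

Corollary 2.3 also gives a short analysis of the iteration in [BFG+18, Theorem 1.13], with our choice of random start. We reverse the order of each basis, so their upper triangular matrices become lower triangular.

Assume, as that theorem does, that $p_{\min}=\min_jp_j>0$. Start from $Y=A\cdot X/\|A\cdot X\|$. While some $i$ has $\|\rho_Y^{(i)}-\operatorname{diag}(p^{(i)})\|_{\rm tr}>\varepsilon$, write $\rho_Y^{(i)}=RR^\dagger$ with $R$ lower triangular with positive diagonal, and apply $\operatorname{diag}(p^{(i)})^{1/2}R^{-1}$ to the $i$-th factor of $Y$.

**Proposition 4.1.** *Let $X$ have Gaussian integer entries, let $p\in\Delta(X)$, and put $k=\lceil64n/(\varepsilon^2p_{\min})\rceil$. Draw $A$ with $M\ge2(dk+n)$. With probability at least $1/2$, the iteration stops after at most $6\varepsilon^{-2}\ln(k^d\|A\cdot X\|^2)$ steps.*

*Proof.* Take $q$ from Corollary 2.3 and assume the event described there. The rank of a marginal is constant on $G\cdot X$ and cannot increase in a limit. Since $p\in\Delta(X)$ has positive entries, all marginals on the orbit are invertible, so the steps are well defined.

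The initial normalization does not change $f$, and every step preserves $\|Y\|=1$. A step in block $i$ therefore decreases $f$ by
$$\sum_jq_j\ln\frac{p_j}{R_{jj}^2}=\sum_jq_j\ln\frac{q_j}{R_{jj}^2}-\sum_jq_j\ln\frac{q_j}{p_j},$$
where $j$ runs over block $i$ and $0\ln0=0$.

Put $Q=\operatorname{diag}(q^{(i)})$. By $\ln x\le x-1$, the first sum on the right is at least
$$2-2\sum_j\sqrt{q_j}\,R_{jj}=\|R-Q^{1/2}\|_F^2\ge\tfrac14\|\rho_Y^{(i)}-Q\|_{\rm tr}^2.$$
The last inequality follows from $\rho_Y^{(i)}-Q=R(R-Q^{1/2})^\dagger+(R-Q^{1/2})Q^{1/2}$ and Cauchy–Schwarz, since $\|R\|_F=\|Q^{1/2}\|_F=1$.

The second sum is at most $\sum_j(q_j-p_j)^2/p_j\le\varepsilon^2/64$. By Cauchy–Schwarz, this bound also gives $\|q^{(i)}-p^{(i)}\|_1\le\varepsilon/8$. So each step decreases $f$ by at least
$$\tfrac14(7\varepsilon/8)^2-\varepsilon^2/64>\varepsilon^2/6.$$
The potential starts at $\ln\|A\cdot X\|^2$ and never falls below $-d\ln k$. $\square$

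### 4.2 Parametrized families

Let $\Phi:\mathbb C^s\to V$ be a polynomial map of degree $\delta\geq 1$, with Gaussian integer coefficients and $G$-stable image. Suppose that $p=\operatorname{spec}\mu(Y)$ for some nonzero $Y$ in the closure of the image.

The proof of Proposition 2.1 uses only that $W$ is $G$-stable and contains $Y^{\otimes k}$. It therefore applies to the span of the vectors $\Phi(a)^{\otimes k}$. Consequently the lower bound of Corollary 2.3 holds with $\Phi(a)$ in place of $A\cdot X$, where $a$ is uniform in $\{1,\dots,M\}^s$ and $M\ge2\delta k$. With probability at least $1/2$, step 2 of Algorithm 1, run with $X=\Phi(a)$ and $A=I$, then finds a member of the family whose marginals are $\varepsilon$-close to $p$.

Taking $\Phi$ to be the identity and $n_0=1$ recovers the algorithm for the promise version of the one-body quantum marginal problem [BFG+18, Corollary 1.9].

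## References

- **[BFG+18]** P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson. Efficient algorithms for tensor scaling, quantum marginals, and moment polytopes. FOCS 2018. arXiv:1804.04739.
- **[BFG+19]** P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson. Towards a theory of non-commutative optimization: geodesic first and second order methods for moment maps and polytopes. FOCS 2019. arXiv:1910.12375.
- **[BGO+18]** P. Bürgisser, A. Garg, R. Oliveira, M. Walter, A. Wigderson. Alternating minimization, scaling algorithms, and the null-cone problem from invariant theory. ITCS 2018.
- **[CM06]** M. Christandl, G. Mitchison. The spectra of quantum states and the Kronecker coefficients of the symmetric group. *Comm. Math. Phys.* 261, 2006.
- **[Der01]** H. Derksen. Polynomial bounds for rings of invariants. *Proc. Amer. Math. Soc.* 129, 2001.
- **[DSW26]** M. L. Doğan, K. Sakabe, M. Walter. Convex optimization on moment polytopes: Hadamard mirror descent and efficient algorithms for quantum functionals and other tensor parameters. arXiv:2609.06633.
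- **[Fra18]** C. Franks. Operator scaling with specified marginals. STOC 2018.
- **[FW20]** C. Franks, M. Walter. Minimal length in an orbit closure as a semiclassical limit. arXiv:2004.14872.
- **[GGOW16]** A. Garg, L. Gurvits, R. Oliveira, A. Wigderson. A deterministic polynomial time algorithm for non-commutative rational identity testing. FOCS 2016.
- **[Gur04]** L. Gurvits. Classical complexity and quantum entanglement. *J. Comput. System Sci.* 69, 2004.
- **[Key06]** M. Keyl. Quantum state estimation and large deviations. *Rev. Math. Phys.* 18, 2006.
- **[KW01]** M. Keyl, R. F. Werner. Estimating the spectrum of a density operator. *Phys. Rev. A* 64, 2001.
- **[LSW00]** N. Linial, A. Samorodnitsky, A. Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. *Combinatorica* 20, 2000.
- **[MT17]** T. Maciążek, V. Tsanov. Quantum marginals from pure doubly excited states. arXiv:1705.05445.
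- **[NM84]** L. Ness, with an appendix by D. Mumford. A stratification of the null cone via the moment map. *Amer. J. Math.* 106, 1984.
- **[OW16]** R. O'Donnell, J. Wright. Efficient quantum tomography. STOC 2016. arXiv:1508.01907.
- **[Pis81]** G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–1981.
- **[Sch80]** J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM* 27, 1980.
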